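\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\lcm}{lcm}

\title{A short proof of the three-piece theorem\\ for Ollivier-Ricci idleness functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourne, Cushing, Liu, M\"unch and Peyerimhoff proved that the Ollivier-Ricci
curvature of an edge is a concave function of the idleness, made up of at most
three linear parts, and they bounded the lengths of the first and the last
part. We derive all of this from Kantorovich duality and one short lemma, which
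says when an optimal potential can have a non-integer difference across the
edge. The argument needs neither optimal transport plans nor integer-valued
potentials.
\end{abstract}

\section{Introduction and statement of results}

Ollivier's Ricci curvature \cite{Oll} compares the distance between two points
with the transport distance between random steps taken from them. On a graph,
the step depends on the probability $p$ of standing still, called the
\emph{idleness}. In \cite{LLY}, Lin, Lu and Yau showed that the curvature is
concave in $p$ and used its slope at $p=1$ to define a curvature without a
parameter. In \cite{BCLMP}, Bourne, Cushing, Liu, M\"unch and Peyerimhoff
described the dependence on $p$ over the whole of $[0,1]$. Their theorem allows
the Lin-Lu-Yau curvature to be computed at a single idleness, and it is often
used for this purpose; see, for instance, \cite{LL}. The aim of this note is to
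give a simpler proof of it.

In what follows, $G=(V,E)$ is a simple, locally finite graph with
combinatorial distance $d$. We write $x\sim y$ for adjacency, $d_x$ for the
degree of $x$, and $\delta_x$ for the unit mass at $x$. For $p\in[0,1]$ and
$x\sim y$, set
\[
\mu_x^p=p\,\delta_x+\frac{1-p}{d_x}\sum_{z\sim x}\delta_z,
\qquad
\kappa_p(x,y)=1-W_1(\mu_x^p,\mu_y^p),
\]
where $W_1$ is the Wasserstein distance. The map $p\mapsto\kappa_p(x,y)$ is the
\emph{idleness function} of the edge. As is customary here, ``linear'' means
affine.

\begin{theorem}[{\cite[Theorem 1.1]{BCLMP}}]\label{main}
For every edge $x\sim y$ of a locally finite graph, the idleness function is
concave and piecewise linear on $[0,1]$, and it has at most three linear parts.
It is linear on each of
\[
\left[0,\frac{1}{\lcm(d_x,d_y)+1}\right]
\qquad\text{and}\qquad
\left[\frac{1}{\max(d_x,d_y)+1},1\right].
\]
In particular, there are at most two linear parts when $d_x=d_y$.
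\end{theorem}

The proof in \cite{BCLMP} uses seven lemmas and three separate arguments. The
number of parts comes from rounding an optimal potential to an integer-valued
one, with the help of complementary slackness; for $p=0$ such potentials were
considered in \cite{BM}. The last interval comes from rerouting an optimal
transport plan. The first interval comes from a second rounding argument, for
half-integer potentials, and a study of the pairwise intersections of three
lines. The later treatments known to us adapt these methods. In \cite{CK},
Cushing and Kamtue deal with non-adjacent vertices; in \cite{Xia}, Xia deals
with hypergraphs; and in \cite{LY}, Liu and Yang give a short proof of
linearity on the smaller interval $[\frac12,1]$ for general weighted graphs.

Our approach is to keep the non-integer potentials instead of rounding them. We
show that an optimal potential $\phi$ with $\phi(x)-\phi(y)\notin\mathbb Z$ can
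exist only if $p$ belongs to an explicit finite set. This one fact is used
twice. Outside the finite set, $\phi(x)-\phi(y)$ has only three possible
values, which gives three lines. Where the slope changes, a non-integer value
must occur, which gives both intervals.

Several ingredients are taken from earlier work. Concavity via duality, the
three lines indexed by $\phi(x)-\phi(y)$, and the averaging of two maximisers
all appear in \cite{BCLMP}. So does the balance of mass on sets where $\phi$
has constant fractional part, which is obtained there from a transport plan.
Shifting a potential by a constant on a set of vertices is the basic step of
dual algorithms for minimum cost flows, see \cite{Has} and
\cite[Chapter 3]{Ber}. A shift of this kind is used in \cite[Section 4]{CK} to
bound the last linear part for non-adjacent vertices.

Section \ref{sec:def} fixes notation and recalls Kantorovich duality, the only
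result that we quote. The lemma is proved in Section \ref{sec:lemma} and
Theorem \ref{main} in Section \ref{sec:proof}. Section \ref{sec:app}, which is
not needed for the theorem, records what the same argument gives for
non-uniform random walks.

\section{Definitions and notation}\label{sec:def}

Fix an edge $x\sim y$. By symmetry we may assume that $d_x\ge d_y$. Put
$\ell=\lcm(d_x,d_y)$. Let $S$ be the finite set of all neighbours of $x$ or of
$y$, equipped with the distance $d$ of $G$. It contains $x$ and $y$, and it
supports both $\mu_x^p$ and $\mu_y^p$, so their Wasserstein distance can be
computed in $S$.

\begin{definition}
For probability measures $\mu,\nu$ on $S$, the \emph{Wasserstein distance}
$W_1(\mu,\nu)$ is the minimum of $\sum_{u,v}d(u,v)\pi(u,v)$ over all
probability measures $\pi$ on $S\times S$ with marginals $\mu$ and $\nu$. A
function $\phi:S\to\mathbb R$ is \emph{$1$-Lipschitz} if
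$\phi(u)-\phi(v)\le d(u,v)$ for all $u,v\in S$.
\end{definition}

\begin{theorem}[{Kantorovich duality, \cite[Theorem 1.14]{Vil}}]\label{duality}
If $\mu,\nu$ are probability measures on a finite metric space $S$, then
$W_1(\mu,\nu)$ is the maximum of $\sum_{v\in S}\phi(v)(\mu(v)-\nu(v))$ over all
$1$-Lipschitz functions $\phi:S\to\mathbb R$.
\end{theorem}

We abbreviate
\[
\sigma_p=\mu_x^p-\mu_y^p=p(\delta_x-\delta_y)+(1-p)\sigma_0,
\qquad
L_p(\phi)=\sum_{v\in S}\phi(v)\sigma_p(v),
\]
and $W(p)=W_1(\mu_x^p,\mu_y^p)$. Since $\sigma_p(S)=0$, adding a constant to
$\phi$ does not affect $L_p(\phi)$. It is therefore enough to maximise over the
compact convex set $\mathcal P$ of $1$-Lipschitz functions on $S$ with
$\phi(y)=0$:
\begin{equation}\label{eq:dual}
W(p)=\max_{\phi\in\mathcal P}L_p(\phi),
\qquad
L_p(\phi)=p\,\phi(x)+(1-p)L_0(\phi)\quad\text{for }\phi\in\mathcal P.
\end{equation}
A maximiser $\phi\in\mathcal P$ is called an \emph{optimal potential at $p$}.

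\section{A property of optimal potentials}\label{sec:lemma}

The following lemma is proved by applying one perturbation to the set where
$\phi$ is an integer and to the set where $\phi$ equals the distance from $y$.

\begin{lemma}\label{key}
Let $0<p<1$, and suppose that some optimal potential $\phi$ at $p$ has
$\phi(x)\notin\mathbb Z$. Then $p$ belongs to the finite set
\[
C=\left\{\frac{k}{\ell+k}\;:\;k=1,2,\dots,\frac{\ell}{d_x}\right\}.
\]
\end{lemma}

\begin{proof}
Call a set $A\subseteq S$ \emph{slack} if
\[
\phi(u)-\phi(v)<d(u,v)\qquad\text{for all }u\in S\setminus A,\ v\in A.
\]
These are the only differences that grow when $\phi$ is lowered on $A$. So if
$A$ is slack, then $\phi-\varepsilon\mathbf 1_A$ is $1$-Lipschitz for small
$\varepsilon>0$, and optimality gives
$L_p(\phi)-\varepsilon\sigma_p(A)\le L_p(\phi)$. Hence
\emph{every slack set $A$ has $\sigma_p(A)\ge0$}.

Consider the sets
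\[
I=\{v\in S:\phi(v)\in\mathbb Z\},
\qquad
T=\{v\in S:\phi(v)=d(v,y)\}.
\]
Distances are integers, so both $I$ and $S\setminus I$ are slack. As
$\sigma_p(S)=0$, it follows that $\sigma_p(I)=0$. The set $T$ is slack too,
because for $u\notin T$ and $v\in T$ we have
\[
\phi(u)-\phi(v)<d(u,y)-d(v,y)\le d(u,v).
\]
Thus $\sigma_p(T)\ge0$. Each of $I$ and $T$ contains $y$ but not $x$, and any
such set $A$ has $\sigma_p(A)=-p+(1-p)\sigma_0(A)$. Therefore
\begin{equation}\label{eq:key}
\sigma_0(I)=\frac{p}{1-p}\le\sigma_0(T).
\end{equation}

All values of $\sigma_0$ are integer multiples of $1/\ell$, so
$p/(1-p)=k/\ell$ for some integer $k\ge1$. Next, $\phi(x)<1$ and $\phi(y)=0$
imply that $\phi<2$ on $S$. Hence every $v\in T\setminus\{y\}$ is a neighbour
of $y$, and so $\sigma_0(v)\le\frac1{d_x}-\frac1{d_y}\le0$. This gives
$k/\ell\le\sigma_0(T)\le\sigma_0(y)=1/d_x$, that is, $p\in C$.
\end{proof}

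\section{Number and length of the linear parts}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{eq:dual}, $W$ is a maximum of linear functions with bounded slopes.
It is therefore convex and continuous on $[0,1]$, and $\kappa_p(x,y)=1-W(p)$ is
concave.

For $j\in\{-1,0,1\}$, let $\phi_j$ maximise $L_0$ on the compact set
$\{\phi\in\mathcal P:\phi(x)=j\}$, which contains $j\,d(\cdot,y)$. By
\eqref{eq:dual}, $\phi_j$ maximises every $L_p$ on this set. If
$p\in(0,1)\setminus C$, then an optimal potential has $\phi(x)\in\{-1,0,1\}$ by
Lemma \ref{key}, and so
\begin{equation}\label{eq:three}
W(p)=\max\{L_p(\phi_{-1}),\,L_p(\phi_0),\,L_p(\phi_1)\}.
\end{equation}
By continuity, \eqref{eq:three} holds on all of $[0,1]$. Thus $W$ is piecewise
linear with at most three linear parts.

Suppose that the slope of $W$ changes at $p\in(0,1)$. Then the maximum in
\eqref{eq:three} is attained by $\phi_i$ and $\phi_j$ for some $i\ne j$. All
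their convex combinations are optimal at $p$, and some of these have a
non-integer value at $x$. Lemma \ref{key} gives $p\in C$. Since
\[
\min C=\frac1{\ell+1},\qquad \max C=\frac1{d_x+1},
\]
$W$ is linear on $[0,\frac1{\ell+1}]$ and on $[\frac1{d_x+1},1]$. If $d_x=d_y$,
these two intervals cover $[0,1]$.
\end{proof}

\begin{rem}
An example from \cite{BCLMP} illustrates the proof. Take the graph with edges
$xy$, $xa$, $xb$, $ab$, $bc$, $cy$. Here $d_x=3$, $d_y=2$ and
$C=\{\frac17,\frac14\}$, and the slope changes at both points. At $p=\frac17$,
\[
7L_p(\phi)=2\bigl(\phi(a)-\phi(x)\bigr)+2\bigl(\phi(b)-\phi(c)\bigr)
+\bigl(\phi(y)-\phi(c)\bigr)\le5.
\]
Equality holds for the potentials with values $(s,s+1,0,0,-1)$ at
$(x,a,y,b,c)$, where $-1\le s\le0$. So the values on $\{x,a\}$ can slide
against those on $\{y,b,c\}$ at no cost. For $-1<s<0$ we have $I=\{y,b,c\}$ and
$T=\{y\}$, and \eqref{eq:key} reads
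$\frac23-\frac12=\frac{p}{1-p}\le\frac13$.
\end{rem}

\section{Application to non-uniform random walks}\label{sec:app}

The uniform choice of a neighbour played a role only in the last paragraph of
the proof of Lemma \ref{key}. The argument therefore also proves the following.

\begin{corollary}
Let $x\sim y$, and let $m_x$ and $m_y$ be any probability measures on the
neighbours of $x$ and of $y$, respectively. Define $\kappa_p(x,y)$ using
$\mu_z^p=p\,\delta_z+(1-p)m_z$ for $z\in\{x,y\}$, and put
\[
\tau=m_x(y)+\sum_{v\sim y}\max\{m_x(v)-m_y(v),\,0\}.
\]
Then $p\mapsto\kappa_p(x,y)$ is concave and piecewise linear with at most three
linear parts, and it is linear on $[\frac{\tau}{1+\tau},1]$.
\end{corollary}

\begin{proof}
Under the hypothesis of Lemma \ref{key} we again obtain \eqref{eq:key}, now
with $\sigma_0=m_x-m_y$. The equality leaves finitely many possibilities for
$p$, since $S$ has finitely many subsets. The inequality gives
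$p/(1-p)\le\tau$, since $T$ consists of $y$ and some of its neighbours. So the
lemma holds with $C$ replaced by a finite subset of $[0,\frac{\tau}{1+\tau}]$,
and the proof in Section \ref{sec:proof} applies with this set.
\end{proof}

\begin{rem}
We always have $\tau\le m_x(S)=1$, so the interval in the corollary contains
$[\frac12,1]$. Applied to the graph in which two vertices of a hypergraph are
joined when they share a hyperedge, this recovers the theorem of Xia \cite{Xia}
on three linear parts and linearity on $[\frac12,1]$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ber}
D.~P. Bertsekas, \emph{Linear Network Optimization}, MIT Press, 1991.

\bibitem{BM}
B.~B. Bhattacharya and S.~Mukherjee, \emph{Exact and asymptotic results on
coarse Ricci curvature of graphs}, Discrete Math. 338 (2015), 23--42.

\bibitem{BCLMP}
D.~P. Bourne, D.~Cushing, S.~Liu, F.~M\"unch and N.~Peyerimhoff,
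\emph{Ollivier-Ricci idleness functions of graphs}, SIAM J. Discrete Math. 32
(2018), 1408--1424; arXiv:1704.04398.

\bibitem{CK}
D.~Cushing and S.~Kamtue, \emph{Long-scale Ollivier Ricci curvature of graphs},
Anal. Geom. Metr. Spaces 7 (2019), 22--44; arXiv:1801.10131.

\bibitem{Has}
R.~Hassin, \emph{The minimum cost flow problem: a unifying approach to dual
algorithms and a new tree-search algorithm}, Math. Programming 25 (1983),
228--239.

\bibitem{LL}
Y.~Li and L.~Lu, \emph{Ricci curvature formula: applications to Bonnet-Myers
sharp irregular graphs}, arXiv:2409.15667 (2024).

\bibitem{LLY}
Y.~Lin, L.~Lu and S.-T. Yau, \emph{Ricci curvature of graphs}, Tohoku Math. J.
63 (2011), 605--627.

\bibitem{LY}
S.~Liu and Y.~Yang, \emph{Equivalence of Lin--Lu--Yau curvature and
$1/2$-Ollivier curvature on weighted graphs}, arXiv:2608.05939 (2026).

\bibitem{Oll}
Y.~Ollivier, \emph{Ricci curvature of Markov chains on metric spaces},
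J. Funct. Anal. 256 (2009), 810--864.

\bibitem{Vil}
C.~Villani, \emph{Topics in Optimal Transportation}, Graduate Studies in
Mathematics 58, American Mathematical Society, 2003.

\bibitem{Xia}
Q.~Xia, \emph{Idleness functions for Ollivier--Ricci curvature on hypergraphs},
arXiv:2608.01970 (2026).

\end{thebibliography}

\end{document}
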